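\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Var{{\rm Var}}
\def\re{{\rm Re}}
\def\im{{\rm Im}}
\def\Arg{{\rm Arg}}
\def\be{\begin{equation}}
\def\en{\end{equation}}

\begin{document}

\title{Strict subgaussianity without Hadamard's factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bobkov, Chistyakov and G\"otze proved that a symmetric subgaussian distribution
is strictly subgaussian, if the zeros of its characteristic function make an
angle of at most $\pi/8$ with the real axis. We give a short self-contained
proof of this theorem, including its refinement for non-normal distributions.
The argument involves only finitely many zeros at a time, and its one analytic
tool is an elementary estimate of Landau based on the maximum modulus principle.
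It also applies when the location of the zeros is known in a finite disc only.
\end{abstract}

\maketitle

\section{{\bf Introduction}}

\noindent
A random variable $X$ with mean zero is subgaussian, when its Laplace transform
admits the bound
\be
L(t) = \E\,e^{tX} \leq e^{bt^2/2}, \quad t \in \R,
\en
for some $b \geq 0$. The constant $b$ cannot be smaller than
$\sigma^2 = \Var(X)$, and if the value $b = \sigma^2$ is admissible, $X$ is said
to be {\it strictly subgaussian}. This notion goes back to Buldygin and
Kozachenko \cite{Bu-K}.

Under (1.1), the characteristic function
$$
f(z) = \E\,e^{izX}, \quad z \in \C,
$$
is entire. Newman \cite{N} showed that $X$ is strictly subgaussian whenever $f$
has real zeros only. For symmetric distributions, Bobkov, Chistyakov and G\"otze
were able to replace the real axis with an angle around it. The aim of this note
is to give a simple proof of their theorem, which we state in its full form
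(\cite{B-C-G}, Theorems 1.3 and 8.1; the numbering is that of the arXiv version).
The point mass at zero is counted among the normal laws.

\vskip5mm
{\bf Theorem 1.1.} {\sl Suppose that $X$ is symmetric and subgaussian, and that
every zero $z$ of $f$ in the half-plane $\re(z) \geq 0$ satisfies
\be
|\Arg(z)| \leq \frac{\pi}{8}.
\en
Then $X$ is strictly subgaussian. If in addition $X$ is not normal, then to each
$t_0 > 0$ there corresponds a constant $c$, $0 < c < \sigma^2$, such that
\be
L(t) \leq e^{ct^2/2}, \quad |t| \geq t_0.
\en
}

The separation property (1.3) is of interest in the central limit theorem for
the R\'enyi divergence of infinite order, cf. \cite{B-G}.

The proof in \cite{B-C-G} starts from Hadamard's factorization of $f$. The zeros
are collected in quadruples, the canonical product and the Gaussian factor are
examined for each of the three possible values of the genus, and (1.2) is
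converted into an inequality between the coefficients of the quartic factors.
Finally, (1.3) is derived from the concavity of the function
$$
V(s) = \log L(\sqrt{s}), \quad s \geq 0.
$$

We borrow from \cite{B-C-G} the idea of proving that $V$ is concave, but we do
not look for a global representation of $f$. Up to an error $O(1/r)$, the number
$V''(s)$ is a finite sum over those zeros of $L(\sqrt{w})$ that lie within
distance $r$ of the point $s$. By (1.2), all terms of this sum have non-positive
real parts. Hence the sum may be discarded {\it before} $r$ is sent to infinity.
As a result, there is no need to count the zeros, to prove that a series or
a product converges, or to identify an exponential factor.

The separate ingredients are classical. The error estimate is due to Landau
\cite{La} and forms one of the steps in his proof of Hadamard's theorem,
cf. \cite{T}, \S 8.24. It takes a few lines, and we prove it below. The sign
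computation is the one behind Laguerre's inequality for real entire functions
(on this inequality, see e.g. \cite{C-E}). For Newman's class, the function
$L(\sqrt{w})$ and its log-concavity were studied by Havrilla, Nayar and Tkocz
\cite{H-N-T}, who also rely on Hadamard's theorem.

The same estimate yields two complements, which are not used in the proof of
Theorem 1.1. The first is the converse statement from Theorem 1.4 of \cite{B-C-G}.

\vskip5mm
{\bf Theorem 1.2.} {\sl Suppose that $X$ is symmetric and strictly subgaussian.
If $f$ vanishes at just one point $z$ of the closed first quadrant, with any
multiplicity, then $z$ satisfies $(1.2)$.
}

\vskip5mm
The second is a finite version of the first assertion of Theorem 1.1, in which
nothing is assumed about the distant zeros.

\vskip5mm
{\bf Theorem 1.3.} {\sl Suppose that $X$ is symmetric and satisfies $(1.1)$, and
let $R>0$. If $(1.2)$ holds for those zeros of $f$ for which $\re(z) \geq 0$ and
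$|z| \leq R$, then
\be
\log L(t) \leq \frac{\sigma^2 t^2}{2} + \frac{4b\,t^4}{R^2}, \quad t \in \R.
\en
}

This may be compared with the quantitative forms of the Marcinkiewicz theorem
in \cite{E-F} and \cite{D-G-T-T}. There a strip or a disc is required to be free
of zeros, and the conclusion is that the distribution is close to a normal law.

The whole proof of Theorem 1.1 is contained in Sections 2--3. The note is
divided as follows:

\vskip2mm
1. Introduction

2. Landau's estimate

3. Proof of Theorem 1.1

4. Characteristic functions with one zero in the quadrant

5. The angle condition in a finite disc

\vskip5mm
\section{{\bf Landau's Estimate}}

\noindent
For a polynomial $P$ with zeros $a_k$, we have $(P'/P)'(s) = -\sum_k (s-a_k)^{-2}$.
This identity remains approximately true for an entire function, with the sum
restricted to the nearby zeros.

\vskip5mm
{\bf Lemma 2.1.} {\sl Let $g$ be an entire function with $g(s) \neq 0$, and let
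$r>0$. Suppose that $|g(w)| \leq e^A\,|g(s)|$ on the circle $|w-s| = 2r$.
If $a_1,\dots,a_n$ $(n \geq 0)$ are the zeros of $g$ in the disc $|w-s| \leq r$,
listed with multiplicities, then
\be
\bigg|\,\Big(\frac{g'}{g}\Big)'(s) + \sum_{k=1}^n \frac{1}{(s-a_k)^2}\,\bigg|
\leq \frac{4A}{r^2}.
\en
}

{\bf Proof.} We may take $s=0$ and $g(0)=1$. Put $P(w) = \prod_{k=1}^n (1 - w/a_k)$.
On the circle $|w| = 2r$, every factor has modulus at least 1. By the maximum
modulus principle, the entire function $g/P$ is therefore bounded by $e^A$ inside
this circle. It has no zeros in some disc of radius slightly larger than $r$,
and there we may write
$$
g = Pe^h, \qquad h(w) = c_1 w + c_2 w^2 + \dots, \qquad \re\, h \leq A.
$$
The function $u(\theta) = A - \re\, h(re^{i\theta})$ is non-negative. Integrating
term by term, we find that
$$
\frac{|c_2|\,r^2}{2} \, = \,
\bigg|\frac{1}{2\pi} \int_0^{2\pi} u(\theta)\,e^{-2i\theta}\,d\theta\bigg|
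\, \leq \, \frac{1}{2\pi} \int_0^{2\pi} u(\theta)\,d\theta \, = \, A.
$$
Since $g'/g = P'/P + h'$, the left-hand side of (2.1) is equal to
$|h''(0)| = 2\,|c_2|$.
\qed

\vskip5mm
\section{{\bf Proof of Theorem 1.1}}

\noindent
Let $X$ be symmetric and satisfy (1.1). Consider the power series
$$
g(w) = \sum_{k=0}^\infty \frac{\E X^{2k}}{(2k)!}\,w^k = 1 + \frac{\sigma^2}{2}\,w + \dots
$$
By symmetry, $g(t^2) = L(t) < \infty$ for all real $t$. Hence $g$ is entire, and
$f(z) = g(-z^2)$. As the coefficients are non-negative,
$$
g(s) \geq 1 \quad (s \geq 0), \qquad
|g(w)| \leq g(|w|) \leq e^{b|w|/2} \quad (w \in \C).
$$
Thus, Lemma 2.1 applies at every point $s \geq 0$ and for every $r>0$, with
$A = b(s+2r)/2$. In terms of $V = \log g$, it gives
\be
\bigg|\,V''(s) + \sum_{|a-s| \leq r} \frac{1}{(s-a)^2}\,\bigg|
\leq \frac{2b\,(s+2r)}{r^2},
\en
where $a$ runs over the zeros of $g$.

Any such zero may be written as $a = -z^2$ with $\re(z) \geq 0$, and then $f(z)=0$.
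By (1.2), the point $z^2$ belongs to the angle $|\Arg(w)| \leq \pi/4$. So does
its shift to the right, $s + z^2 = s-a$. Consequently,
$$
\re\,\frac{1}{(s-a)^2} \geq 0.
$$
Passing to real parts in (3.1), we may therefore drop the sum and get
\be
V''(s) \leq \frac{2b\,(s+2r)}{r^2}.
\en
Letting $r \rightarrow \infty$, we conclude that $V$ is concave on $[0,\infty)$.

Since $V(0) = 0$ and $V'(0) = \sigma^2/2$, the function $c(s) = 2V(s)/s$ is
non-increasing in $s>0$, with $c(0+) = \sigma^2$. Hence, for any $t_0>0$,
$$
L(t) = e^{c(t^2)\,t^2/2} \leq e^{c(t_0^2)\,t^2/2} \leq e^{\sigma^2 t^2/2},
\quad |t| \geq t_0.
$$
In particular, $X$ is strictly subgaussian. If $c(t_0^2) = \sigma^2$, then
$c(s) = \sigma^2$ for all $0 < s \leq t_0^2$. By the identity theorem,
$g(w) = e^{\sigma^2 w/2}$ everywhere, so that $X$ is normal. Thus, in the
non-normal case (1.3) holds with $c = c(t_0^2) < \sigma^2$. This constant is
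positive, because $g(t_0^2) \geq 1 + \sigma^2 t_0^2/2 > 1$.
\qed

\vskip5mm
{\bf Remark 3.1.} One could equally take $A = V(s+2r)$ in Lemma 2.1, and it is
enough to let $r \rightarrow \infty$ along a sequence. Therefore, the subgaussian
hypothesis in Theorem 1.1 may be relaxed to the requirement that $L$ be finite
on the real line, with $\liminf_{t \rightarrow \infty} t^{-4} \log L(t) = 0$.

\vskip5mm
\section{{\bf Characteristic Functions with One Zero in the Quadrant}}

\noindent
The bound (3.1) was obtained without the angle condition. When there are only
finitely many zeros, it turns into an exact formula for $V''$ as
$r \rightarrow \infty$.

\vskip5mm
{\bf Proof of Theorem 1.2.} The function $f$ is positive on the imaginary axis,
and for a real zero there is nothing to prove. So, let $0 < \Arg(z) < \pi/2$, and
let $m$ be the multiplicity of $z$. The zeros of $g$ are the two distinct points
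$-z^2$ and $-\bar z^2$, each of multiplicity $m$. By (3.1),
$$
V''(s) = -2m\ \re\,\frac{1}{(s+z^2)^2}, \quad s \geq 0.
$$
Put $z^{-2} = x+iy$. Integrating twice, we obtain
$$
V(s) - \frac{\sigma^2 s}{2} = m\,\Big[\log\big(1 + 2xs + (x^2+y^2)\,s^2\big) - 2xs\Big].
$$
By the assumption, the left-hand side is non-positive, that is,
$$
1 + 2xs + (x^2+y^2)\,s^2 \leq e^{2xs}, \quad s \geq 0.
$$
We finish as in \cite{B-C-G}, Proposition 5.1. Large values of $s$ show that
$x>0$, while the expansion at $s=0$ gives $x^2 + y^2 \leq 2x^2$. Hence $|y| \leq x$.
Since $\Arg(x+iy) = -2\,\Arg(z)$, this is (1.2).
\qed

\vskip5mm
\section{{\bf The Angle Condition in a Finite Disc}}

\noindent
In deriving (3.2), we applied (1.2) only to the zeros with $|s+z^2| \leq r$, and
all of them satisfy $|z|^2 \leq s+r$. It remains to keep the radius $r$ finite.

\vskip5mm
{\bf Proof of Theorem 1.3.} If $0 \leq s \leq R^2/4$, we may use (3.2) with
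$r = 3R^2/4$, which gives
$$
V''(s) \leq \frac{56\,b}{9R^2} \leq \frac{8b}{R^2}.
$$
By Taylor's formula, $V(s) \leq \sigma^2 s/2 + 4bs^2/R^2$ on this interval.
If $s \geq R^2/4$, then (1.1) already implies $V(s) \leq bs/2 \leq 2bs^2/R^2$.
Setting $s = t^2$, we arrive at (1.4) in both cases.
\qed

\vskip5mm
{\bf Remark 5.1.} The order $R^{-2}$ in (1.4) cannot be improved. Take a symmetric
subgaussian random variable $X$ whose fourth cumulant $\gamma_4$ is positive, for
example, one which takes the values $\pm 1$ with probability $1/8$ each and is
zero otherwise. The normalized sum $Z_n = (X_1 + \dots + X_n)/\sqrt{n}$ of its
independent copies satisfies (1.1) with the same constant $b$. The characteristic
function $f(z/\sqrt{n})^n$ of $Z_n$ has no zeros in the disc
$|z| \leq R = \delta\sqrt{n}$, where $\delta>0$ does not depend on $n$. At the same
time, the coefficient of $t^4$ in $\log \E\,e^{tZ_n}$ is
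$\gamma_4/(24\,n) = \gamma_4 \delta^2/(24 R^2)$.

\vskip5mm
\begin{thebibliography}{D-G-T-T}

\bibitem[B-C-G]{B-C-G}
Bobkov, S. G.; Chistyakov, G. P.; G\"otze, F. Strictly subgaussian probability
distributions. Electron. J. Probab. 29 (2024), article no. 62, 1--28.
arXiv:2308.01749.

\bibitem[B-G]{B-G}
Bobkov, S. G.; G\"otze, F. Central limit theorem for R\'enyi divergence of
infinite order. arXiv:2402.02259 (2024).

\bibitem[Bu-K]{Bu-K}
Buldygin, V. V.; Kozachenko, Yu. V. Sub-Gaussian random variables.
Ukrainian Math. J. 32 (1980), 483--489.

\bibitem[C-E]{C-E}
Csordas, G.; Escassut, A. The Laguerre inequality and the distribution of zeros
of entire functions. Ann. Math. Blaise Pascal 12 (2005), no. 2, 331--345.

\bibitem[D-G-T-T]{D-G-T-T}
Dinh, T.-C.; Ghosh, S.; Tran, H.-S.; Tran, M.-H. Gaussian fluctuations for spin
systems and point processes: near-optimal rates via quantitative Marcinkiewicz's
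theorem. arXiv:2107.08469 (2021).

\bibitem[E-F]{E-F}
Eremenko, A.; Fryntov, A. Stability in the Marcinkiewicz theorem.
arXiv:2106.14078 (2021).

\bibitem[H-N-T]{H-N-T}
Havrilla, A.; Nayar, P.; Tkocz, T. Khinchin-type inequalities via Hadamard's
factorisation. arXiv:2102.09500 (2021).

\bibitem[La]{La}
Landau, E. \"Uber die Zetafunktion und die Hadamardsche Theorie der ganzen
Funktionen. Math. Z. 26 (1927), 170--175.

\bibitem[N]{N}
Newman, C. M. Inequalities for Ising models and field theories which obey the
Lee-Yang theorem. Comm. Math. Phys. 41 (1975), 1--9.

\bibitem[T]{T}
Titchmarsh, E. C. The theory of functions. Second edition. Oxford University
Press, 1939.

\end{thebibliography}

\end{document}
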